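\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rg}{\mathfrak{r}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\ug}{\mathfrak{u}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\glg}{\mathfrak{gl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[On critical Lie brackets]{On critical Lie brackets: a short proof of Lauret's structure theorem}
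\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Lauret describes the Lie algebras that are critical points of the square norm of the moment map in
terms of the nilpotent ones. We prove it by linear algebra alone. Both directions follow from the vanishing of one
sum of commutators, and no structure theory of semisimple Lie algebras is used. We also find the exact hypothesis
under which the semidirect product construction in the theorem is valid.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Lie brackets on $\CC^n$ form an algebraic cone in $V_n=\Lambda^2(\CC^n)^*\otimes\CC^n$, whose $\Gl(n)$-orbits are
the isomorphism classes. Let $L_n\subset\PP V_n$ be its projectivization. Fix a hermitian inner product on $\CC^n$
with orthonormal basis $\{X_i\}$, and for $\mu\in V_n$ write $\ad X=\ad_\mu X=\mu(X,\cdot)$ and
\[
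\M_\mu=-4\sum_i(\ad X_i)^*\ad X_i+2\sum_i\ad X_i(\ad X_i)^*.
\]
The moment map for the action of $\Gl(n)$ is $[\mu]\mapsto\M_\mu/\|\mu\|^2$, and its square norm is the functional
\[
F_n:\PP V_n\to\RR,\qquad F_n([\mu])=\tr\M_\mu^2/\|\mu\|^4.
\]
By the work of F.~Kirwan \cite{Kr} and L.~Ness \cite{N}, the critical points of $F_n$ govern a stratification of
$\PP V_n$.

A point $[\mu]$ is critical exactly when $\M_\mu=c_\mu I+D_\mu$ with $c_\mu<0$ and $D_\mu\in\Der(\mu)$ (Lemma
\ref{basic}). Its \emph{type} $(k_1<\dots<k_r;d_1,\dots,d_r)$ lists the eigenvalues of $D_\mu$, up to a common
positive factor, with their multiplicities. The $k_i$ can be taken to be integers, but we never use this. The zero
bracket on $\CC^m$ satisfies the same equation for every $c<0$, with $D=-cI$, and we count it as critical of type
$(1;m)$.

The main result of J.~Lauret's paper \cite{L} is Theorem 4.7 there (all numbering refers to the arXiv version). We
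divide it into a characterization and a construction.

\begin{theorem}[Lauret]\label{main}
Let $[\mu]\in L_n$, let $\ngo$ be the nilradical of $\mu$, and put $\lambda=\mu|_{\ngo\times\ngo}$ and
$\rg=\ngo^\perp$. Then $[\mu]$ is a critical point of $F_n$ if and only if the following hold for some $c<0$:
\begin{itemize}
\item[(i)] $\M_\lambda=cI+D_\lambda$ with $D_\lambda\in\Der(\lambda)$; in particular, $\lambda$ is critical.
\item[(ii)] $\rg$ is a reductive Lie subalgebra of $\mu$.
\item[(iii)] $(\ad A)^*\in\Der(\mu)$ for all $A\in\rg$.
\item[(iv)] For all $A,B\in\rg$,
\[
\la A,B\ra=-\frac4c\Big(\frac12\tr\big(\ad A(\ad B)^*|_\rg\big)+\tr\big(\ad A(\ad B)^*|_\ngo\big)\Big).
\]
\end{itemize}
In this case $c_\mu=c$, $D_\mu=0\oplus D_\lambda$ on $\rg\oplus\ngo$, and $D_\lambda$ is positive definite.
\end{theorem}

Thus if $[\mu]$ has type $(0<k_2<\dots<k_r;d_1,\dots,d_r)$, then $\rg=\Ker D_\mu$, the nilradical is the sum of the
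other eigenspaces, and $\lambda$ has type $(k_2<\dots<k_r;d_2,\dots,d_r)$.

\begin{theorem}\label{semi}
Let $\lambda$ be a nilpotent Lie bracket on $\CC^m$ with $\M_\lambda=cI+D_\lambda$, $c<0$,
$D_\lambda\in\Der(\lambda)$. Let $0\ne\rg\subset\Der(\lambda)$ be a Lie subalgebra with $A^*\in\Der(\lambda)$ for
all $A\in\rg$, and let $\mu$ be the bracket of $\rg\ltimes\lambda$. Suppose that
\begin{equation}\label{normal}
[A^*,B]\in\rg\qquad\text{for all }A,B\in\rg.
\end{equation}
Extend the inner product of $\CC^m$ to $\rg\oplus\CC^m$ by $\rg\perp\CC^m$ and
\begin{equation}\label{inner}
\la A,B\ra=-\frac4c\Big(\frac12\tr\big(\ad_\rg A(\ad_\rg B)^*\big)+\tr AB^*\Big),\qquad A,B\in\rg,
\end{equation}
the adjoint of $\ad_\rg B$ being taken for the inner product $\tr AB^*$ on $\rg$. Then $\rg$ is reductive and
$[\mu]$ is critical, with $D_\mu=0\oplus D_\lambda$. So if $\lambda$ has type $(k_2<\dots<k_r;d_2,\dots,d_r)$, then
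$[\mu]$ has type $(0<k_2<\dots<k_r;\dim\rg,d_2,\dots,d_r)$.

Condition \eqref{normal} is also necessary: if it fails, no extension of the inner product with $\rg\perp\CC^m$
makes $[\mu]$ a critical point of this type.
\end{theorem}

In \cite{L} the hypothesis in place of \eqref{normal} is that $\rg$ be reductive. Taken literally this is not
enough (Example \ref{heis}), and the last sentence of Theorem \ref{semi} shows that we cover every case in which
the literal statement is true. One may instead read ``reductive'' as ``acting completely reducibly'' and the
conclusion up to isomorphism. That version is true, and is Proposition \ref{iso}.

The proof in \cite{L} begins with (iii). It then splits $\rg$ into its center and derived algebra and shows,
through the Killing form, that the latter is semisimple. Since derivations of a semisimple algebra are inner, $\rg$
has an orthonormal basis $\{A_i\}$ acting on $\rg$ by skew-hermitian maps. With this basis, and the moment maps of
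both $\mu$ and $\lambda$, it is shown at the end that
\[
T=\sum_i[\ad A_i,(\ad A_i)^*]
\]
vanishes on $\ngo$. The converse uses a compact real form and a second computation of $\M_\mu$, block by block.

Our observation is that $T=0$ can be proved first, on all of $\CC^n$, for any orthonormal basis of $\rg$, and
without assuming that $[\mu]$ is critical. Like a Casimir operator, $T$ commutes with $\ad\rg$, and this forces
$\tr T^2=0$. The identity $T=0$ makes $\CC^n$ a completely reducible $\rg$-module, which gives (ii) and identifies
the nilradical. It also gives both diagonal blocks of $\M_\mu$, for both directions of the theorem at once. The
center and the semisimple part of $\rg$ never appear, nor do Killing forms or compact forms, and the off-diagonal
block is never computed.

Several ingredients are not new. Lemma \ref{basic}, and its use to obtain (iii) and $D_\mu\ge0$, are essentially in
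\cite[Sections 3 and 4]{L}; for general actions this is the Calabi--Matsushima decomposition (see \cite{BMP} and
the references there). The equation $T|_\ngo=0$ also occurs in the structure theory of homogeneous Ricci solitons
\cite{LL}. The passage from a vanishing sum of commutators to complete reducibility is a standard argument for
quiver representations (see \cite{K}). We include proofs of all that we use from these sources. Lauret's work has
been extended to real Lie algebras \cite{BL}, to Jordan, associative and Leibniz algebras \cite{GKM,ZY,CWZ}, and to
homomorphisms into a semisimple Lie algebra \cite{P}. In the associative analogue of Theorem \ref{semi}, the acting
algebra is assumed closed under adjoints \cite[Theorem 4.12]{ZY}, which for us is a special case of \eqref{normal}.

Section \ref{moment} contains the facts needed about $\M_\mu$. Theorem \ref{main} is proved in Section \ref{crit}
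and Theorem \ref{semi} in Section \ref{products}. Neither proof relies on a cited result.

\section{The moment map and derivations}\label{moment}

Inner products are linear in the first variable. On $\glg(n)$ and $V_n$ we use
\[
\la E,E'\ra=\tr E(E')^*,\qquad \la\mu,\nu\ra=\sum_{ij}\la\mu(X_i,X_j),\nu(X_i,X_j)\ra.
\]
The Lie algebra $\glg(n)$ acts on $V_n$ by $E.\mu=E\mu(\cdot,\cdot)-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot)$. We have
$\la E.\mu,\nu\ra=\la\mu,E^*.\nu\ra$, $I.\mu=-\mu$ and $\Der(\mu)=\{E:E.\mu=0\}$. The definition of the hermitian
map $\M_\mu$ can be written as
\begin{equation}\label{quad}
\la\M_\mu X,X\ra=-4\sum_i\|\mu(X_i,X)\|^2+2\sum_{ij}|\la\mu(X_i,X_j),X\ra|^2.
\end{equation}
Pair the three terms of $E.\mu$ with $\mu$. The first gives $\sum\tr\big(E\ad X_i(\ad X_i)^*\big)$, and by
skew-symmetry each of the other two gives $-\sum\tr\big(E(\ad X_i)^*\ad X_i\big)$. Hence
\begin{equation}\label{trace}
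\tr\M_\mu E=2\la E.\mu,\mu\ra,\qquad E\in\glg(n).
\end{equation}

\begin{lemma}\label{basic}
Let $\mu\in V_n$.
\begin{itemize}
\item[(a)] For $\mu\ne0$, the point $[\mu]$ is critical for $F_n$ if and only if $\M_\mu=cI+D$ with $c\in\RR$ and
$D\in\Der(\mu)$. In that case $c=-\tr\M_\mu^2/(2\|\mu\|^2)<0$.
\item[(b)] If $E\in\Der(\mu)$, then $\la[\M_\mu,E],E\ra=2\|E^*.\mu\|^2$. If also $E^*\in\Der(\mu)$, then
$[\M_\mu,E]=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Differentiating \eqref{trace} in $\mu$, with $E$ hermitian and fixed, shows that the derivative of
$\tr\M_\mu^2$ in the direction $\nu$ is $8\operatorname{Re}\la\M_\mu.\mu,\nu\ra$. By Lagrange multipliers, $[\mu]$
is critical if and only if $\M_\mu.\mu=-c\mu$ for some $c\in\RR$, that is, $\M_\mu-cI\in\Der(\mu)$. Taking
$E=\M_\mu$ in \eqref{trace} gives the value of $c$, and taking $E=I$ shows that $\M_\mu\ne0$.

(b) By \eqref{trace} and $E.\mu=0$, for every $B\in\glg(n)$,
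\[
\la[\M_\mu,E],B\ra=\tr\M_\mu[E,B^*]=2\la E.(B^*.\mu),\mu\ra=2\la B^*.\mu,E^*.\mu\ra.
\]
Both claims follow.
\end{proof}

\section{Critical points and their nilradicals}\label{crit}

The following lemma does not involve critical points, and it serves both directions of Theorem \ref{main}.

\begin{lemma}\label{key}
Let $\mu$ be a Lie bracket and $\CC^n=\rg\oplus\ngo$ an orthogonal decomposition into a subalgebra $\rg$ and an
ideal $\ngo$. Assume that $(\ad A)^*\in\Der(\mu)$ for all $A\in\rg$, and put $\lambda=\mu|_{\ngo\times\ngo}$. Then:
\begin{itemize}
\item[(a)] $\CC^n$ is a completely reducible $\rg$-module.
\item[(b)] For all $X\in\ngo$ and $A\in\rg$,
\[
\la\M_\mu X,X\ra=\la\M_\lambda X,X\ra,\qquad \la\M_\mu A,A\ra=-2\|\ad A|_\rg\|^2-4\|\ad A|_\ngo\|^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\{A_i\}$ be an orthonormal basis of $\rg$, and put $a_i=\ad A_i$. Each $a_i$ preserves $\rg$ and $\ngo$, and
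hence so does $a_i^*$. We first show that
\begin{equation}\label{T}
T:=\sum_i[a_i,a_i^*]=0.
\end{equation}
Let $E\in\ad\rg$ and write $EA_i=\sum_je_{ji}A_j$, so that $E^*A_i=\sum_j\overline{e_{ij}}A_j$. Since $E$ and $E^*$
are derivations,
\[
[E,a_i]=\ad(EA_i)=\sum_je_{ji}a_j,\qquad [E,a_i^*]=-[E^*,a_i]^*=-\sum_je_{ij}a_j^*.
\]
Therefore $[E,T]=\sum_{ij}e_{ji}[a_j,a_i^*]-\sum_{ij}e_{ij}[a_i,a_j^*]=0$. So $T$ commutes with every $a_i$, and
$\tr T^2=\sum_i\tr\big([T,a_i]a_i^*\big)=0$. As $T$ is hermitian, \eqref{T} follows.

(a) Let $P$ be the orthogonal projection onto a submodule $W$. Then $a_iP=Pa_iP$, so
\[
0=\tr PT=\sum_i\big(\|Pa_i\|^2-\|Pa_iP\|^2\big)=\sum_i\|Pa_i(I-P)\|^2.
\]
Thus $W^\perp$ is a submodule too.

(b) Evaluate \eqref{quad} in a basis made of $\{A_i\}$ and an orthonormal basis of $\ngo$. This gives
\begin{align*}
\la\M_\mu X,X\ra&=\la\M_\lambda X,X\ra-4\sum_i\|a_iX\|^2+4\sum_i\|a_i^*X\|^2,\\
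\la\M_\mu A,A\ra&=-4\|\ad A|_\ngo\|^2-4\sum_i\|a_iA\|^2+2\sum_i\|a_i^*A\|^2.
\end{align*}
By \eqref{T}, $\sum\|a_i^*Y\|^2=\sum\|a_iY\|^2$ for every $Y\in\CC^n$. Since $\sum\|a_iA\|^2=\|\ad A|_\rg\|^2$,
both formulas follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $[\mu]$ is critical, with $\M_\mu=cI+D$. For the moment define $\rg=\Ker D$ and $\ngo=\rg^\perp$; we
will see that $\ngo$ is the nilradical.

Let $DX=kX$ with $X\ne0$, and put $E=\ad X$. Then $[\M_\mu,E]=[D,E]=kE$, so Lemma \ref{basic}(b) gives
\[
k\|E\|^2=2\|E^*.\mu\|^2.
\]
If $E=0$, then $c+k\geq0$ by \eqref{quad}, so $k>0$. Hence $k\ge0$ in all cases, and if $k=0$ then $E\ne0$ and
$E^*\in\Der(\mu)$. This proves (iii) and shows that $\ad$ is injective on $\rg$. The eigenspaces of $D$ grade $\mu$
by nonnegative numbers, so $\rg$ is a subalgebra and $\ngo$ is a nilpotent ideal, on which $D$ is positive
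definite.

Lemma \ref{key} now applies. By part (a) the adjoint representation of $\rg$ is completely reducible, which is
(ii). Since $\M_\mu$ equals $cI+D|_\ngo$ on $\ngo$ and $cI$ on $\rg$, part (b) gives (i), with $D_\lambda=D|_\ngo$,
and (iv) by polarization.

The nilradical contains $\ngo$, so it equals $\ug\oplus\ngo$ for an ideal $\ug$ of $\rg$. If $W\subset\CC^n$ is an
irreducible $\rg$-submodule, then $\mu(\ug,W)$ is a submodule of $W$. It is proper, because $\ug$ lies in a
nilpotent ideal, and so it is zero. By Lemma \ref{key}(a) we get $\ad\ug=0$, and therefore $\ug=0$.

Conversely, assume (i), (iii) and (iv). We use only that $\ngo$ is a nilpotent ideal and that $\rg=\ngo^\perp$ is a
subalgebra. The map $D_\lambda$ is positive definite, by the first part applied to $\lambda$, or because
$D_\lambda=-cI$ if $\lambda=0$. For $A\in\rg$, both $\ad A|_\ngo$ and its adjoint are derivations of $\lambda$, so
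$\ad A|_\ngo$ commutes with $D_\lambda=\M_\lambda-cI$ by Lemma \ref{basic}(b). Hence $D=0\oplus D_\lambda$ is a
hermitian derivation of $\mu$. By Lemma \ref{basic}(b) again, $\M_\mu$ commutes with $D$, so it preserves
$\Ker D=\rg$ and $\ngo$. Lemma \ref{key}(b), with (i) and (iv), now gives $\M_\mu=cI+D$.
\end{proof}

\section{Semidirect products}\label{products}

\begin{proof}[Proof of Theorem \ref{semi}]
Every $E\in\Der(\lambda)$ with $[E,\rg]\subset\rg$ extends to a derivation $\widehat E$ of $\mu$, given by
$\widehat E(B+X)=[E,B]+EX$. For $A\in\rg$ we have $\widehat A=\ad_\mu A$.

Assume \eqref{normal} and let $A\in\rg$. Then $A=K_1+\mathrm{i}K_2$ and $A^*=-K_1+\mathrm{i}K_2$, where the $K_j$
are skew-hermitian derivations of $\lambda$ that normalize $\rg$. Conjugation by $e^{tK_j}$ is an automorphism of
$\rg$ that preserves the inner product $\tr AB^*$, so it also preserves \eqref{inner}. Thus $\widehat K_j$ is
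skew-hermitian for either choice of inner product on $\rg$, and for both of them
\[
(\ad_\mu A)^*=-\widehat K_1+\mathrm{i}\widehat K_2=\widehat{A^*}\in\Der(\mu).
\]
So (iii) of Theorem \ref{main} holds, and \eqref{inner} is (iv). The last paragraph of Section \ref{crit}, with
$\ngo=\CC^m$, gives $\M_\mu=cI+(0\oplus D_\lambda)$. Then $\rg=\Ker D_\mu$ is reductive by Theorem \ref{main}.

Now suppose that some extension with $\rg\perp\CC^m$ makes $[\mu]$ critical of the stated type. By Theorem
\ref{main} the nilradical has dimension $m$, so it is $\CC^m$. Hence, for $A\in\rg$, the map $E=(\ad_\mu A)^*$ is a
derivation. It preserves $\rg$ and acts on $\CC^m$ as $A^*$. Applying it to $\mu(B,X)=BX$, for $B\in\rg$ and
$X\in\CC^m$, gives $[A^*,B]=E(B)\in\rg$.
\end{proof}

\begin{example}\label{heis}
The Heisenberg bracket $\lambda(X_1,X_2)=X_3$ on $\CC^3$ is critical, since $\M_\lambda=-12I+8\diag(1,1,2)$. The
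matrices
\[
N=\begin{bmatrix}0&1&0\\0&0&0\\0&0&0\end{bmatrix},\qquad A=\begin{bmatrix}1&1&0\\0&-1&0\\0&0&0\end{bmatrix}
\]
and their adjoints are derivations of $\lambda$, and the Lie algebras $\CC N$ and $\CC A$ are abelian, hence
reductive. However, $\CC N\ltimes\lambda$ is nilpotent, so by Theorem \ref{main} no inner product makes it a
critical point with $k_1=0$. The algebra $\CC A$ even acts completely reducibly, but $[A^*,A]\notin\CC A$, so
\eqref{inner} does not make $\CC A\ltimes\lambda$ critical.
\end{example}

The second failure disappears after a change of basis. To show this in general we use two classical facts, which
are needed nowhere else (see \cite{M} and \cite[Chapter 5]{OV}).
\begin{itemize}
\item If an algebraic subgroup $R\subset\Gl(m)$ acts completely reducibly on $\CC^m$, then
$\Lie(R)=\kg+\mathrm{i}\kg$, where $\kg$ is the Lie algebra of a maximal compact subgroup of $R$.
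\item If an algebraic subgroup $S\subset\Gl(m)$ is closed under adjoints, then each compact subgroup of $S$ is
conjugate in $S$ to a subgroup of $\U(m)$.
\end{itemize}

\begin{proposition}\label{iso}
Let $\lambda$, $\rg$ and $\mu$ be as in Theorem \ref{semi}, without assuming \eqref{normal}. Then $\mu$ is
isomorphic to a critical point of the type stated there if and only if $\rg$ acts completely reducibly on $\CC^m$.
\end{proposition}

\begin{proof}
Suppose that $\rg$ acts completely reducibly. Let $R$ be the Zariski closure of the group generated by $\exp\rg$.
It normalizes $\rg$, has the same invariant subspaces as $\rg$, and lies in $S=\Aut(\lambda)\cap\Aut(\lambda)^*$.
By the two facts above, there is $g\in S$ such that $g\Lie(R)g^{-1}\subset\Der(\lambda)$ is closed under adjoints.
Its ideal $g\rg g^{-1}$ then satisfies all the hypotheses of Theorem \ref{semi}, and
$(g\rg g^{-1})\ltimes\lambda$ is isomorphic to $\mu$.

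Conversely, suppose that some inner product makes $[\mu]$ critical of that type. As before, the nilradical is
$\CC^m$, and its complement $\Ker D_\mu$ acts completely reducibly by Lemma \ref{key}(a). Let $\ngo_j$ be the terms
of the descending central series of $\lambda$. The nilradical acts trivially on $\ngo_j/\ngo_{j+1}$, so $\rg$ and
$\Ker D_\mu$ act there through the same Lie algebra of operators. These quotients are therefore completely
reducible $\rg$-modules. Since $A$ and $A^*$ are derivations for $A\in\rg$, the algebra $\rg$ preserves each
$\ngo_j$ and its orthogonal complement for the original inner product. Hence
$\CC^m\simeq\bigoplus_j\ngo_j/\ngo_{j+1}$ as an $\rg$-module.
\end{proof}

\begin{thebibliography}{GKM}

\bibitem[BMP]{BMP} L.~Biliotti, A.~Minuzzo, F.~Podest\`a, \emph{A Calabi--Matsushima decomposition for real
reductive group actions}, arXiv:2609.39860.

\bibitem[BL]{BL} C.~B\"ohm, R.~A.~Lafuente, \emph{Immortal homogeneous Ricci flows}, Invent. Math. \textbf{212}
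(2018), 461--529.

\bibitem[CWZ]{CWZ} Z.~Chen, S.~Wang, H.~Zhang, \emph{The moment map for the variety of Leibniz algebras},
arXiv:2301.13203.

\bibitem[GKM]{GKM} C.~Gorodski, I.~Kashuba, M.~E.~Martin, \emph{A moment map for the variety of Jordan algebras},
arXiv:2301.10806.

\bibitem[K]{K} A.~D.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford
\textbf{45} (1994), 515--530.

\bibitem[Kr]{Kr} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes
31, Princeton Univ. Press, 1984.

\bibitem[LL]{LL} R.~Lafuente, J.~Lauret, \emph{Structure of homogeneous Ricci solitons and the Alekseevskii
conjecture}, J. Differential Geom. \textbf{98} (2014), 315--347.

\bibitem[L]{L} J.~Lauret, \emph{On the moment map for the variety of Lie algebras}, J. Funct. Anal. \textbf{202}
(2003), 392--423; arXiv:math/0206046.

\bibitem[M]{M} G.~D.~Mostow, \emph{Self-adjoint groups}, Ann. of Math. \textbf{62} (1955), 44--55.

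\bibitem[N]{N} L.~Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. \textbf{106}
(1984), 1281--1329.

\bibitem[OV]{OV} A.~L.~Onishchik, E.~B.~Vinberg, \emph{Lie groups and algebraic groups}, Springer, 1990.

\bibitem[P]{P} B.~M.~Braido da Silva Percinotti, \emph{The variety of Lie algebra representations},
arXiv:2603.19123.

\bibitem[ZY]{ZY} H.~Zhang, Z.~Yan, \emph{The moment map for the variety of associative algebras}, arXiv:2301.12142.

\end{thebibliography}

\end{document}
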